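\documentclass{webofc}
\usepackage[varg]{txfonts}
\begin{document}
\title{\boldmath Three-Loop Evolution of the $P$-wave Quarkonium Production
Correlator in pNRQCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
In potential NRQCD, one gluonic correlator ${\cal E}$ determines the
color-octet production matrix elements of all strongly coupled $P$-wave
quarkonia. Its evolution has been known to two loops, where the correction is
large enough to reverse the sign of the running near the charm scale. We
obtain the three-loop evolution in closed form. We first show, to all orders
at the critical point of QCD in $4-2\epsilon$ dimensions, that the real-time
production correlator equals the continued Euclidean decay correlator divided
by the adjoint circular Wilson loop. We then evaluate this relation in two
independent ways, which agree. The three-loop term restores the sign of the
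running.
}

\maketitle

\section{Introduction}

The production of heavy quarkonia at large transverse momentum tests QCD at
short and long distances at once. Nonrelativistic QCD (NRQCD)~\cite{BBL}
separates the two into perturbative cross sections and long-distance matrix
elements (LDMEs). For the $\chi_{QJ}$ states, a color-singlet and a
color-octet LDME enter at leading order in the heavy-quark velocity $v$, and
they mix under renormalization.

Working in potential NRQCD (pNRQCD), Brambilla, Chung and
Vairo~\cite{BCV1,BCV2} found for strongly coupled states that
\begin{equation}
\label{eq:ratio}
\frac{m^2\langle {\cal O}^{\chi_{Q0}}({}^3S_1^{[8]})\rangle}
{\langle {\cal O}^{\chi_{Q0}}({}^3P_0^{[1]})\rangle}
=\frac{\cal E}{9N_c},
\qquad
\frac{d{\cal E}}{d\log\Lambda}=12C_F\frac{\alpha_s}{\pi}+O(\alpha_s^2).
\end{equation}
The first relation holds up to corrections of order $v^2$ and $1/N_c^2$. The
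gluonic correlator ${\cal E}$ is the same for charmonia and bottomonia. As
reviewed by Chung~\cite{Chung}, it was fitted at $\Lambda=1.5$~GeV and then
evolved at one loop to $4.75$~GeV to predict $\chi_b$ production.

The two-loop terms that involve the gauge-completion Wilson line were studied
in refs.~\cite{NQS,Bodwin}. Zhang, Meng, Ma and Chao~\cite{ZMMC} extracted the
complete two-loop mixing from a high-precision calculation of fragmentation
functions. We know of no result beyond that order. The next term is needed,
because the two-loop correction cancels the one-loop running at
$\alpha_s\simeq0.24$. The Euclidean correlator that governs $P$-wave
\emph{decays} is known to two loops in $d$ dimensions~\cite{EJ,Pineda} and to
three loops in four dimensions~\cite{BCK1,BCK2}. These results do not apply
directly to ${\cal E}$, which is a real-time quantity containing lightlike
Wilson lines and a sum over final states.

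In this paper we relate the two correlators and obtain the three-loop
evolution of ${\cal E}$. We borrow two ideas. One is the use of conformal
symmetry at the critical point of $d$-dimensional QCD~\cite{BMMS}, which has
been applied to timelike and lightlike Wilson lines in $B$
physics~\cite{BJM,JSWW}. The other is that circular defects relate the
normalizations of defect-changing operators~\cite{Zhou,Lanzetta}. What is new
is the reduction of the production correlator to Euclidean data, and the
three-loop coefficient that follows from it.

\section{\boldmath Evolution of ${\cal E}$ in pNRQCD}

In $d=4-2\epsilon$ dimensions, the correlator of refs.~\cite{BCV1,BCV2} reads
\begin{subequations}
\label{eq:def}
\begin{align}
{\cal E}&=\frac{9}{N_c}\frac{\delta^{ij}}{d-1}
\int_0^\infty dt\,t\int_0^\infty dt'\,t'\,e^{-\eta(t+t')}\,G^{ij}(t,t'),\\
G^{ij}(t,t')&=\langle\Omega|\Phi_\ell^{\dag ab}\Phi_0^{\dag af}(0;t)\,
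gE^{f,i}(t)\,gE^{e,j}(t')\,\Phi_0^{ec}(0;t')\Phi_\ell^{bc}|\Omega\rangle .
\end{align}
\end{subequations}
Here $\Phi_0$ is an adjoint Wilson line along the time axis, $\Phi_\ell$ is an
outgoing lightlike one, and $\eta$ is an infrared regulator. The factor
$1/(d-1)$ makes minimal subtraction of ${\cal E}$ correspond to that of the
LDME. We write $a_s=\alpha_s(\Lambda)/(4\pi)$, $T_f=T_Fn_f$, and
\begin{equation}
\frac{da_s}{d\log\Lambda}=-2a_s\left(\epsilon+\beta_0a_s+\beta_1a_s^2+\dots\right).
\end{equation}

Our result for the perturbative $\overline{\rm MS}$ evolution in four
dimensions is
\begin{equation}
\label{eq:main}
\frac{d{\cal E}}{d\log\Lambda}
=12C_F\frac{\alpha_s}{\pi}\left(1+A_1a_s+A_2a_s^2\right)
-2\gamma\,{\cal E}+O(\alpha_s^4),
\end{equation}
where $\gamma=-\frac43\pi^2C_A^2a_s^2+O(a_s^3)$ and
\begin{subequations}
\label{eq:coeffs}
\begin{align}
A_1&=\left(\frac{94}{9}-\frac{8\pi^2}{3}\right)C_A-\frac{20}{9}T_f,\\
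A_2&=\left(\frac{473}{6}-\frac{1177\pi^2}{27}+4\pi^4+\frac{10\zeta_3}{3}\right)C_A^2
-\left(\frac{778}{27}-\frac{320\pi^2}{27}+\frac{56\zeta_3}{3}\right)C_AT_f
\nonumber\\
&\quad-\left(\frac{55}{3}-16\zeta_3\right)C_FT_f-\frac{16}{27}T_f^2 .
\end{align}
\end{subequations}
The coefficient $A_2$ is new. We derive it for $N_c=3$ in
sections~\ref{sec:ren}--\ref{sec:three}. Section~\ref{sec:second} obtains it
again from different input and supplies the color decomposition.

\subsection{Renormalization of the production correlator}
\label{sec:ren}

We represent $\Phi_0$ by a static octet field $h^a$ and define
$O^i=gE^{a,i}h^a$ and $J^c=\Phi_\ell^{bc}h^{\dag b}(0)$. Then
\begin{equation}
G^{ij}(t,t')=\langle\Omega|J^{c\dag}\,O^{i\dag}(t)\,O^j(t')\,J^c|\Omega\rangle .
\end{equation}
The parts of the two lightlike lines that are later than both $t$ and $t'$
cancel by unitarity. The lines may therefore be joined at any sufficiently
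distant point. Apart from coupling renormalization, there are four sources of
ultraviolet divergences.

\begin{enumerate}
\item[(i)] The operator $O^i$ has an anomalous dimension $\gamma$, which
begins at two loops~\cite{BCK1}. No other gauge-invariant operator of
dimension two or less has the same quantum numbers.

\item[(ii)] Hard partons emitted from the origin cross the cut and act on
softer fields as further lightlike Wilson lines. Thus $G$ mixes, through a
kernel $K$, with correlators $G_n$ that contain a set $n$ of such lines. This
is the renormalization familiar from non-global
logarithms~\cite{CH,BNRS,BBF}. Collinear splittings leave the eikonal source
unchanged and cancel between real and virtual graphs, so no divergence is
distributed along the rays. We subtract real and virtual emission with the
same angular measure. Unitarity then implies that $K$ annihilates any quantity
that is independent of $n$.

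\item[(iii)] For $t\to0$ at fixed $t'$, one field merges with the production
vertex, with a coefficient of order $1/t^2$. It leaves correlators $I_n(t')$
with a single insertion of $O$. The logarithmic divergence of the $t$ integral
mixes ${\cal E}$ with ${\cal I}_n=\int dt'\,t'e^{-\eta t'}I_n(t')$ through a
kernel $M$. The region $t'\to0$ gives the complex conjugate.

\item[(iv)] The region $t,t'\to0$ gives a counterterm proportional to the unit
operator.
\end{enumerate}

We subtract each divergence minimally, together with the operator that it
multiplies. The renormalization-group equation in $d$ dimensions is then
\begin{equation}
\label{eq:rg}
A\equiv\frac{d{\cal E}}{d\log\Lambda}+2\gamma{\cal E}
=A_{\rm loc}(a_s)+K\otimes{\cal E}_n+2\,{\rm Re}\,M\otimes{\cal I}_n ,
\end{equation}
where $A_{\rm loc}$ comes from (iv) and does not depend on $\epsilon$.

The last two terms vanish through order $a_s^2$ for every $\epsilon$. At order
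$a_s$ the two electric fields contract with each other, so ${\cal E}_n$ is
independent of $n$ and is annihilated by $K$. The virtual part of the one-loop
$M$ is proportional to $f^{aab}=0$. In its real-emission part, the amplitude
for $\int dt\,t\,E^i(t)$ to emit a gluon of energy $\omega$ and polarization
$\varepsilon$ is $i\varepsilon^{*i}/\omega$, while the eikonal factor across
the cut is real. The one-loop $I_n$ is the retarded field of the lightlike
sources, which is also real. The color factor contains two adjoint generators
and is real. Hence $M\otimes{\cal I}_n$ is purely imaginary at order $a_s^2$.

The first two coefficients of $A$ are therefore independent of $\epsilon$.
It follows that $A$ is unchanged through order $a_s^3$ if we replace
$\epsilon=0$ by
\begin{equation}
\label{eq:crit}
\epsilon=-\beta_0a_s-\beta_1a_s^2-\dots,
\end{equation}
understood as a formal power series. The last two terms of eq.~(\ref{eq:rg})
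may contribute at order $a_s^3$. We compute the sum $A$, so their perturbative
values are included in $A_2$.

\subsection{The production correlator at the critical point}
\label{sec:crit}

At the point (\ref{eq:crit}) the $d$-dimensional beta function vanishes, and
the bulk breaking term drops out of the conformal Ward identities of
gauge-invariant correlators~\cite{BMMS}. By (i), $O^i$ is a primary operator
of dimension $\Delta=2+\gamma$.

Consider the special conformal transformation generated by
\begin{equation}
\xi^\mu=2x^0x^\mu-x^2\delta^\mu_0 .
\end{equation}
It fixes the origin and acts on the time axis as $t^2\partial_t$. On the light
cone it equals $2x^0x^\mu$, so it maps \emph{every} ray from the origin into
itself. It only displaces the distant points where the lightlike lines are
joined, and this has no effect.

A logarithmic counterterm located at $x$ contributes to the Ward identity with
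the local scale factor, which is $2x^0$. For (i) this turns the dimension 2
into $\Delta$. The counterterms (ii) are located at the origin, where the
factor vanishes. Equivalently, an extra power of $x^0$ makes the logarithmic
integration near the origin converge. The renormalized correlators thus obey
\begin{equation}
\label{eq:ward}
\left[t^2\partial_t+t'^2\partial_{t'}+2\Delta(t+t')\right]G^{ij}=0,
\qquad
\left[t^2\partial_t+2\Delta t\right]I_n=0 .
\end{equation}

The second equation gives $I_n\propto t^{-2\Delta}$. By dimensional analysis,
however, each order of $I_n$ is $t^{-2}$ times a polynomial in
$\log\Lambda t$. Hence
\begin{equation}
\label{eq:Izero}
I_n(t)=0\qquad(t>0).
\end{equation}

Let $\tau=i(t-t')+0$ and $\bar\Lambda=\Lambda e^{\gamma_E}/2$. The first
equation in (\ref{eq:ward}) has the general solution
\begin{equation}
G^{ij}=\tau^{-4}(\bar\Lambda\tau)^{-2\gamma}f^{ij}(u/\Lambda),
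\qquad u=\frac1{t'}-\frac1t .
\end{equation}
Since $\Lambda$ enters perturbation theory only through logarithms, each order
of $f^{ij}$ is a polynomial in $\log|u/\Lambda|$ for either sign of $u$.

Now let $t'\to t$ at fixed $t>0$, so that $u\to0$. The operator product
expansion in the static theory is
\begin{equation}
\label{eq:ope}
O^{i\dag}(t)O^j(t')=\delta^{ij}\,
\frac{G_{8\to1}}{\tau^4(\bar\Lambda\tau)^{2\gamma}}\,
\frac{h^{\dag a}h^a}{N_c^2-1}+\dots,
\end{equation}
where the omitted operators are suppressed by powers of $\tau$. The constant
$G_{8\to1}$ does not depend on the state, and it can be computed on a
Euclidean Wilson line. Conservation of the number of static particles gives
$\langle J^{c\dag}h^{\dag a}h^aJ^c\rangle=N_c^2-1$. Therefore
$f^{ij}\to\delta^{ij}G_{8\to1}$ as $u\to0$. A polynomial in $\log|u|$ with a
finite limit is a constant, so $f^{ij}=\delta^{ij}G_{8\to1}$ for all $u$. The
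expansion (\ref{eq:ope}) also fixes the distribution at $t=t'$.

It remains to relate $G_{8\to1}$ to the Euclidean decay correlator,
\begin{equation}
\label{eq:decay}
\langle\Omega|O^i(\tau)O^{j\dag}(0)|\Omega\rangle
=\delta^{ij}\,G_{1\to8}\,\tau^{-4}(\bar\Lambda\tau)^{-2\gamma}.
\end{equation}
Place the two operators on a Euclidean circle of radius $r$, with transverse
indices normal to its plane, and join them by an adjoint arc of angle
$\theta$. Conformal symmetry fixes this correlator to be a constant times
$(2r\sin\frac\theta2)^{-2\Delta}$. We read off the constant in two limits. For
$\theta\to0$, eq.~(\ref{eq:decay}) gives $G_{1\to8}$. For $\theta\to2\pi$,
eq.~(\ref{eq:ope}) closes the arc into a loop and gives $G_{8\to1}W_8$. Here
$W_R$ is the circular Wilson loop in the representation $R$, divided by
$\dim R$. Equating the two values, we find to all orders at the critical point
\begin{equation}
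\label{eq:allorder}
G^{ij}(t,t')=\delta^{ij}\,\frac{G_{1\to8}}{W_8}\,
\tau^{-4}(\bar\Lambda\tau)^{-2\gamma}.
\end{equation}

We now integrate over $t$ and $t'$. From
$\tau^{-s}=\int_0^\infty d\omega\,\omega^{s-1}e^{-\omega\tau}/\Gamma(s)$ we have
\begin{equation}
\label{eq:int}
\int_0^\infty dt\,t\int_0^\infty dt'\,t'\,e^{-\eta(t+t')}\tau^{-4-2x}
=\eta^{2x}\,\frac{\Gamma(2+x)\Gamma(-x)}{2\Gamma(4+2x)} .
\end{equation}
The lowest-order correlator in $d$ dimensions is
\begin{equation}
\label{eq:lo}
G^{ij}=\delta^{ij}G_0\,(1-\epsilon)^2\Gamma(1-\epsilon)e^{-\gamma_E\epsilon}\,
\tau^{-4}(\bar\Lambda\tau)^{2\epsilon},
\qquad G_0=16(N_c^2-1)a_s .
\end{equation}
Setting $x=-\epsilon$ in eq.~(\ref{eq:int}) and subtracting the pole gives
\begin{equation}
\label{eq:E1}
{\cal E}=\frac{3G_0}{2N_c}\left(\log\frac{\Lambda}{2\eta}+\frac13\right)+O(a_s^2),
\end{equation}
which reproduces the one-loop evolution in eq.~(\ref{eq:ratio}).

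At the critical point, $d{\cal E}/d\log\Lambda=-\eta\partial_\eta{\cal E}$.
The derivative removes the contribution local at $t=t'=0$. The remaining
boundary terms of type (iii), whether divergent or finite, multiply
$\int dt\,t^2e^{-\eta t}I_n(t)$, which vanishes by eq.~(\ref{eq:Izero}). What
is left is a convergent integral of eq.~(\ref{eq:allorder}):
\begin{align}
-\eta\partial_\eta{\cal E}
&=\frac{9G_{1\to8}}{N_cW_8}\left(\frac{\eta}{\bar\Lambda}\right)^{2\gamma}
\frac{\Gamma(2+\gamma)\Gamma(1-\gamma)}{\Gamma(4+2\gamma)}
\nonumber\\
&=\frac{3G_{1\to8}}{2N_cW_8}
\left[1-2\gamma\left(\log\frac{\Lambda}{2\eta}+\frac43\right)+O(\gamma^2)\right].
\end{align}
Because $\gamma=O(a_s^2)$, eq.~(\ref{eq:E1}) is accurate enough for the term
$2\gamma{\cal E}$ in $A$. The regulator cancels in the sum, and we obtain
\begin{equation}
\label{eq:master}
A=12C_F\frac{\alpha_s}{\pi}\,\frac{G_{1\to8}}{G_0}\,\frac{1-2\gamma}{W_8}
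+O(\alpha_s^4),
\end{equation}
where $G_{1\to8}$ and $W_8$ are evaluated at the critical point.

\subsection{The three-loop coefficient}
\label{sec:three}

We first compute $W_R$ to two loops. By non-Abelian
exponentiation~\cite{Gatheral}, $\log W_R$ is proportional to $C_R$ at this
order. Beccaria, Giombi and Tseytlin~\cite{BGT} found that the ordinary
circular loop in planar ${\cal N}=4$ Yang--Mills theory equals
$1+\lambda/8+[1/192+1/(128\pi^2)]\lambda^2$, with $\lambda=g^2N_c$. In that
theory, therefore,
\begin{equation}
\log W_R=4\pi^2C_Ra_s\left[1+\left(1-\frac{\pi^2}{3}\right)C_Aa_s\right].
\end{equation}
The ordinary loop does not couple to scalars, so QCD differs only in the
matter part of the gluon self-energy. Quarks and $n_s$ real adjoint scalars
multiply the propagator by
\begin{equation}
1-a_s\left(\frac{\Lambda^2}{k^2}\right)^{\epsilon}
\frac{1+\frac83\epsilon}{3\epsilon}
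\left[4(1-\epsilon)T_f+\frac12n_sC_A\right].
\end{equation}
The ${\cal N}=4$ theory in dimensional reduction has $T_f=2C_A$ and
$n_s=6+2\epsilon$. Passing to QCD and including the coupling counterterm thus
multiplies one-gluon exchange by
\begin{equation}
1+a_s\left[\left(\frac{\Lambda^2}{k^2}\right)^{\epsilon}
\left(\frac{\beta_0}{\epsilon}+\kappa\right)-\frac{\beta_0}{\epsilon}\right],
\qquad \kappa=\frac{67}{9}C_A-\frac{20}{9}T_f .
\end{equation}
Take the radius to be $1/\bar\Lambda$. One-gluon exchange with the propagator
$(\Lambda^2/k^2)^x/k^2$ then contributes, with $s=\epsilon+x$,
\begin{equation}
4\pi^2C_Ra_s\,e^{-\gamma_E(s+x)}\,\frac{1-s}{1-2s}\,
\frac{\Gamma(1-s)\Gamma(1+2s)}{\Gamma(1+x)\Gamma(1+s)^2}
=4\pi^2C_Ra_s\,(1+s+\dots).
\end{equation}
The square bracket in $\log W_R$ therefore gains
$\epsilon+(\beta_0+\kappa)a_s$. At the critical point this gives
\begin{equation}
\label{eq:W}
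\log W_R=4\pi^2C_Ra_s\left\{1+a_s\left[\left(\frac{76}{9}-\frac{\pi^2}{3}\right)C_A
-\frac{20}{9}T_f\right]\right\}+O(a_s^3).
\end{equation}

We next need $G_{1\to8}$. For the rest of this subsection $N_c=3$, so that
$\beta_0=11-\frac23n_f$ and $\beta_1=102-\frac{38}{3}n_f$. At
$\bar\Lambda\tau=1$, the renormalized decay correlator is eq.~(\ref{eq:lo})
multiplied by $1+(c_1+\epsilon c_1')a_s+c_2a_s^2$, up to terms that we do not
need. In terms of the functions $g$ and $g_1$ in eqs.~(29) and (30) of
ref.~\cite{Pineda}, the bare two-loop result~\cite{EJ,Pineda} reads
\begin{equation}
N_c\frac{\Gamma(1-\epsilon)e^{-\gamma_E\epsilon}}{(1-\epsilon)^2}
\left[(1-2\epsilon)g_1(-\epsilon)-g(-\epsilon)\right]
=\frac{\beta_0}{\epsilon}+c_1+\epsilon c_1'+O(\epsilon^2).
\end{equation}
Expanding it gives
\begin{equation}
c_1=\frac{28}{3}+4\pi^2+\frac29n_f,\qquad
c_1'=\frac{263}{9}-\frac{32\pi^2}{3}-96\zeta_3+\frac{22}{27}n_f
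+\frac{\pi^2}{12}\beta_0 .
\end{equation}

Braun, Chetyrkin and Kniehl give the three-loop data in eqs.~(4.2) and (5.6)
of ref.~\cite{BCK2}. Their anomalous dimension is related to ours by
$\gamma=-2\gamma_{\parallel\perp}$, so that
\begin{equation}
\label{eq:gamma}
\gamma=\gamma_2a_s^2+\gamma_3a_s^3,\qquad \gamma_2=-12\pi^2,\qquad
\gamma_3=-16\pi^2-36\pi^4-\left(\frac{44\pi^2}{3}-4\pi^4\right)n_f .
\end{equation}
They quote the scale-invariant form of the correlator. With
$y=-\gamma_2/\beta_0$, its coefficients are
\begin{equation}
\hat F_1=c_1+y,\qquad
\hat F_2=c_2+yc_1+\frac{y^2}{2}-\frac{\gamma_3+y\beta_1}{2\beta_0}.
\end{equation}
Their $\hat F_1$ agrees with the $c_1$ above, which confirms the normalization
of $\gamma$. Their values of $\hat F_2$ are
\begin{align}
\hat F_2(n_f=0)&=\tfrac{9011}{18}+\tfrac{23299}{363}\pi^2
+\tfrac{798}{121}\pi^4-1026\zeta_3,\nonumber\\
\hat F_2(n_f=2)&=\tfrac{74591}{162}+\tfrac{567709}{7569}\pi^2
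+\tfrac{6042}{841}\pi^4-\tfrac{2798}{3}\zeta_3,\\
\hat F_2(n_f=3)&=\tfrac{2627}{6}+\tfrac{2185}{27}\pi^2
+\tfrac{68}{9}\pi^4-886\zeta_3.\nonumber
\end{align}
Since $c_2$ is quadratic in $n_f$, these determine
\begin{equation}
c_2=\frac{9011}{18}+\frac{175\pi^2}{3}-1026\zeta_3
-\left(\frac{497}{27}-\frac{32\pi^2}{9}-\frac{140\zeta_3}{3}\right)n_f
-\frac{68}{81}n_f^2 .
\end{equation}

Substituting the critical value (\ref{eq:crit}) of $\epsilon$, we find
\begin{align}
\label{eq:G18}
\frac{G_{1\to8}}{G_0}
&=1+(c_1+2\beta_0)a_s+\left[c_2+2\beta_1
+\left(1+\frac{\pi^2}{12}\right)\beta_0^2+\beta_0(2c_1-c_1')\right]a_s^2
\nonumber\\
&=1+\left(\frac{94}{3}+4\pi^2-\frac{10}{9}n_f\right)a_s
\nonumber\\
&\quad+\left[\frac{1419}{2}+\frac{791\pi^2}{3}+30\zeta_3
-\left(\frac{499}{9}+\frac{80\pi^2}{9}+\frac{52\zeta_3}{3}\right)n_f
-\frac{4}{27}n_f^2\right]a_s^2 .
\end{align}
The remaining factor in eq.~(\ref{eq:master}) follows from eqs.~(\ref{eq:W})
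and (\ref{eq:gamma}):
\begin{equation}
\frac{1-2\gamma}{W_8}=1-12\pi^2a_s
+\left(84\pi^4-280\pi^2+\frac{40\pi^2}{3}n_f\right)a_s^2 .
\end{equation}
Multiplying the two series gives $A_1=\frac{94}{3}-8\pi^2-\frac{10}{9}n_f$ and
\begin{equation}
\label{eq:A2su3}
A_2=\frac{1419}{2}-\frac{1177\pi^2}{3}+36\pi^4+30\zeta_3
-\left(\frac{499}{9}-\frac{160\pi^2}{9}+\frac{52\zeta_3}{3}\right)n_f
-\frac{4}{27}n_f^2 .
\end{equation}
This is eq.~(\ref{eq:coeffs}) for $N_c=3$.

\subsection{A second derivation and checks}
\label{sec:second}

The Euclidean input can be obtained without refs.~\cite{EJ,Pineda,BCK1,BCK2}.
Let an insertion $gE^{a,i}t^a$ take a static source from the representation
$R$ to $R'$. Let $\hat A_{RR'}$ be $(1-2\gamma)G_{R\to R'}$ at the critical
point, divided by its lowest-order value. The circle argument gives
$\hat A_{RR'}W_R=\hat A_{R'R}W_{R'}$.

A connected web containing only one $E^i$ vanishes by rotational invariance,
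so the two fields are joined by a path of gluon lines, possibly dressed by
quark loops. Through two further loops, the color factors are then those of an
amplitude with three colored legs, and they reduce to quadratic Casimirs.
Hence $\hat A_{RR'}(W_R/W_{R'})^{1/2}$ is a symmetric polynomial in $C_R$ and
$C_{R'}$, of degree at most $k$ at order $a_s^k$ for $k\le2$.

For $R=R'$ and $t^a=T^a$, the insertion is the displacement operator. It has
$\gamma=0$, and its two-point function is proportional to the bremsstrahlung
function~\cite{CHMS}. Normalized to its lowest order, that function
is~\cite{GHKM}
\begin{align}
\hat B&=1+\left[\left(\tfrac{94}{9}-\tfrac23\pi^2\right)C_A-\tfrac{20}{9}T_f\right]a_s
+\Big[\left(\tfrac{473}{6}-\tfrac{340}{27}\pi^2+\tfrac23\pi^4+\tfrac{10}{3}\zeta_3\right)C_A^2
\nonumber\\
&\quad-\left(\tfrac{778}{27}-\tfrac{80}{27}\pi^2+\tfrac{56}{3}\zeta_3\right)C_AT_f
-\left(\tfrac{55}{3}-16\zeta_3\right)C_FT_f-\tfrac{16}{27}T_f^2\Big]a_s^2 .
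\end{align}
It does not depend on $C_R$. The symmetric polynomial can therefore differ
from $\hat B$ only by a multiple of $Z^2$, where $Z=\alpha_s(C_{R'}-C_R)/2$.

We fix that multiple by taking large representations at fixed $Z$. The
emitted gluon then moves in a classical Coulomb field, a problem studied in
refs.~\cite{Mandula,ACKMR}. In temporal gauge its wave function obeys
$\nabla\times\nabla\times{\bf V}=p^2{\bf V}$, where $p=\omega+z/r$ and
$z=Z(\Lambda re^{\gamma_E})^{2\epsilon}[1+O(\epsilon^2)]$. For the electric
dipole mode, write the tangential amplitude of ${\bf V}$ as $\psi/(rp)$. Then
\begin{equation}
\label{eq:radial}
\left[\frac{r^{d-2}p^2\,(\psi/p)'}{d-2-r^2p^2}\right]'=r^{d-4}p\,\psi .
\end{equation}
Because $p$ is harmonic, $\psi=r$ solves this equation when $r^2p^2$ is
neglected. At first order in $r^2p^2$, and dropping powers of $\omega r$, it
becomes
\begin{equation}
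r^{2-d}\left(r^{d-2}\psi'\right)'-(d-2)\frac{\psi}{r^2}=-(1+4\epsilon)\frac{z^2}{r}.
\end{equation}
The solution with unit bare electric field at the origin is
$\psi=r\,[1-(1+4\epsilon)z^2/(12\epsilon+8\epsilon^2)]$. After minimal
subtraction,
\begin{equation}
\label{eq:psiren}
\psi=r\left[1-\frac{5}{18}Z^2-\frac13Z^2\log(\Lambda re^{\gamma_E})\right].
\end{equation}
Thus $\gamma=-Z^2/3$, which agrees with $\gamma_2$ in eq.~(\ref{eq:gamma}).

In four dimensions, eq.~(\ref{eq:radial}) is solved by
$\psi=w'-\frac12Zp\,w$. Here $w\propto r^\Delta$ is the regular Coulomb
function, which obeys $w''+(p^2-2/r^2)w=0$. We normalize $\psi$ at infinity
and compare it with eq.~(\ref{eq:psiren}) at the origin. To order $Z^2$, the
spectral density relative to the free one is then
\begin{equation}
e^{\pi Z}\,\frac{36\,|\Gamma(\Delta+iZ)|^2}{\Gamma(2\Delta)^2}
\left(\frac{\omega}{\bar\Lambda}\right)^{2\gamma}
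\frac{(\Delta-Z^2/2)^2}{4+Z^2}\left(1+\frac59Z^2\right).
\end{equation}
The same ratio equals
$6\hat A_{RR'}(\omega/\bar\Lambda)^{2\gamma}/[(1-2\gamma)\Gamma(2\Delta)]$.
The factor $e^{\pi Z}$ reproduces $(W_{R'}/W_R)^{1/2}$ in this limit.
Expanding the rest, we arrive at
\begin{equation}
\label{eq:general}
\hat A_{RR'}=\hat B\left(\frac{W_{R'}}{W_R}\right)^{1/2}
\left[1+\left(\frac{61}{36}-\frac{\pi^2}{6}\right)Z^2\right]+O(a_s^3).
\end{equation}

For $R=8$ and $R'=1$, eq.~(\ref{eq:general}) gives eq.~(\ref{eq:coeffs}) for
general $N_c$. For $R=1$ and $R'=8$, it reproduces every term of
eq.~(\ref{eq:G18}), which came from a diagrammatic three-loop calculation.
This tests the circle relation and eq.~(\ref{eq:W}) at the order at which we
use them.

Both derivations rely on section~\ref{sec:crit} for the reduction of the
real-time correlator. That step can be tested against ref.~\cite{ZMMC}.
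Equation~(\ref{eq:main}) implies that the ratio of the single to the double
pole in the two-loop LDME is
\begin{equation}
-\frac{A_1}{\beta_0}=\frac{2\left[5n_f+(12\pi^2-47)N_c\right]}{9\beta_0},
\end{equation}
which is the ratio in eq.~(3.9) of that paper. For an octet final state,
$C_R=C_{R'}$ and eq.~(\ref{eq:general}) replaces $12\pi^2$ by $3\pi^2$, in
agreement with their eq.~(3.10).

\subsection{Size of the corrections}

For $N_c=3$ and $n_f=4$, the bracket in eq.~(\ref{eq:main}) is
\begin{equation}
1-4.14\,\alpha_s+4.90\,\alpha_s^2 .
\end{equation}
Truncated at two loops, it is negative for $\alpha_s>0.24$. With the
three-loop term it has no real zero. Table~\ref{tab:size} lists some values,
the last two being representative of the bottom and charm scales.

Equation~(\ref{eq:general}) explains the pattern. The large terms come from
expanding $W_8^{-1/2}$, whose exponent is
$-\frac32\pi\alpha_s(1+0.88\,\alpha_s)$. Leaving this factor unexpanded gives
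values close to the three-loop ones. Between the charm and bottom scales, the
additive running of ${\cal E}$ is therefore about three to seven times slower
than at one loop. The homogeneous term in eq.~(\ref{eq:main}) adds
$\frac32\alpha_s^2\,{\cal E}$ at lowest order.

\begin{table}[h]
\centering
\caption{The additive term $A$ divided by its one-loop value, for $n_f=4$.}
\label{tab:size}
\begin{tabular}{cccc}
\hline
$\alpha_s$ & two loops & three loops & eq.~(\ref{eq:general}), unexpanded\\
\hline
0.12 & $0.50$ & $0.57$ & $0.58$\\
0.22 & $0.09$ & $0.33$ & $0.34$\\
0.35 & $-0.45$ & $0.15$ & $0.15$\\
\hline
\end{tabular}
\end{table}

\section{Summary and outlook}

We have extended the evolution of the $P$-wave production correlator
${\cal E}$ to three loops, eqs.~(\ref{eq:main}) and (\ref{eq:coeffs}). The
result rests on eq.~(\ref{eq:allorder}), which expresses the production
correlator at the critical point through two Euclidean quantities. The same
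relation gives an analytic derivation of the two-loop coefficient and explains
why it is large.

The result is perturbative, and its scope has three limits. First, applying
eq.~(\ref{eq:main}) to the nonperturbative correlator assumes that the mixing
terms in eq.~(\ref{eq:rg}) receive no long-distance contribution. The one-loop
equation in (\ref{eq:ratio}) makes the same assumption. Second,
eq.~(\ref{eq:allorder}) allows corrections proportional to the beta function
away from the critical point. It does not equate the physical production and
decay LDMEs, and we make no claim about the traceless part of the correlator
in four dimensions. Third, the three-loop evolution of the octet LDME itself
also requires the order-$\alpha_s^2$ corrections to the pNRQCD contact terms,
which we have not computed. Including them would allow the $\chi_b$
predictions of refs.~\cite{BCV2,Chung} to be updated at this accuracy.

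\end{document}
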